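\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={6.5in,10in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\by}{\mathbf{y}}

\title{Forced circle diffeomorphisms and preimages of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Homburg's theorem that an open class of circle diffeomorphisms forced by expanding circle maps is topologically mixing and synchronizes almost all points of a fiber. Both properties are read off from the lengths of the preimages of an arc. A count of crossing chords carries the main estimate from backward to forward time. The class obtained is $C^1$ open and contains explicit maps, and the convergence is exponentially fast.\\ \\
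MSC 37C05, 37D30, 37C70, 37E10
\end{abstract}

\section{Introduction}\label{s:i}

The whole argument of this paper is visible in one example. On the torus $\T^2=(\mathbb{R}/\mathbb{Z})^2$ consider
\begin{equation}\label{e:model}
F_{b,\varepsilon}(y,x)=(by,f_y(x)),\qquad f_y^{-1}(x)=x+\varepsilon\sin 2\pi(x-y) \mod 1,
\end{equation}
with an integer $b\ge2$ and $0<\varepsilon<\frac1{2\pi}$. Take $b=3$ and $\varepsilon=\frac18$. An arc of length $\ell$ and midpoint $c$ in the fiber over $y$ has three preimages, of lengths
\[
\ell+\tfrac14\sin(\pi\ell)\cos2\pi(c-u),\qquad 3u=y \mod 1.
\]
These numbers have mean $\ell$, and one of them exceeds $\ell$. If we always pass to the longest preimage, the arc grows until it nearly fills a fiber. This will give mixing. If we pass to a random preimage, the length is a martingale that approaches $0$ or $1$ exponentially fast. This will give convergence of orbits within fibers.

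By a \emph{skew product} we mean a $C^1$ map $F(y,x)=(g(y),f_y(x))$ of $\T^2$ such that $|g'|>1$ and each $f_y$ is a circle diffeomorphism. Perturbations may change $g$ as well as the maps $f_y$. We call $F$ \emph{topologically mixing} if any two nonempty open sets $U,V$ satisfy $F^n(U)\cap V\neq\emptyset$ for all but finitely many $n$. Distance is denoted by $d$.

\begin{Theorem}\label{t:main}
There is a $C^1$ open set $\mathcal U$ of skew products such that for each $F\in\mathcal U$:
\begin{enumerate}
\item $F$ is topologically mixing;
\item there are $\rho<1$ and a set $\Lambda\subset\T^2$ of full Lebesgue measure such that
\[
d\big(F^n(y,x_1),F^n(y,x_2)\big)=o(\rho^n)\qquad\text{for all }(y,x_1),(y,x_2)\in\Lambda.
\]
\end{enumerate}
The set $\mathcal U$ contains $F_{b,\varepsilon}$ if $b\ge3$, and also if $b=2$ and $\varepsilon$ is small.
\end{Theorem}

The maps $F_{b,\varepsilon}$ are real analytic, and they tend to $(y,x)\mapsto(by,x)$ in every $C^k$ topology as $\varepsilon\to0$. So Theorem~\ref{t:main} contains Homburg's theorem \cite[Theorem~1.1]{hom12}, which asserts both properties, without a rate, for a $C^k$ open class with $k\ge2$. Our class accumulates on the same product maps as his. We do not claim that the two classes coincide, or that $\mathcal U$ contains the map of his numerical experiment.

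The proof in \cite{hom12} gets mixing from a construction of blender type. For convergence it embeds the natural extension as a partially hyperbolic attractor, and uses dense strong stable and unstable leaves, a Gibbs $u$-measure, and limits of disintegrated measures in both directions of time. The proof below, in Sections~\ref{s:ib}--\ref{s:sy}, uses none of these and quotes nothing beyond calculus and Fubini's theorem. The attracting invariant graph, from which \cite{hom12} derives convergence, comes out as a consequence in Section~\ref{s:aig}.

Several lines of earlier work are related to the result or have supplied ideas for the proof.

\begin{enumerate}
\item \emph{Chaotically forced circle maps.} The method of \cite{hom12} is carried over to volume preserving partially hyperbolic diffeomorphisms in \cite{hom17}. For a linear base map of large degree, Bjerkl\"ov \cite{bje} proves synchronization for a class of monotone families, and Rajasekar \cite{raj} proves negativity of the fiber Lyapunov exponent without monotonicity. These last two papers work in forward time and use the strong expansion of the base.

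\item \emph{Random circle maps.} For independent random maps, synchronization goes back to Antonov \cite{ant}; see also \cite{klenal,mal}. Treating a measure of the random image of an arc as a martingale is a standard device there. So is contraction on average of a power of the distance, see \cite{gelsal}. The potential $\sqrt{\ell(1-\ell)}$ that we use for a martingale in $[0,1]$ is familiar from the theory of polar codes, see \cite{hau,bgnrs}.

\item \emph{Averages over preimages.} Andersson, Carrasco and Saghin \cite{acs} obtain nonzero Lyapunov exponents for area preserving endomorphisms from a $C^1$ open inequality that averages the derivative over preimages; see also \cite{and}. Condition (B) below is an inequality of this kind, for arcs in place of tangent vectors. For skew products over expanding maps, Astudillo Hernandez and Stadlbauer \cite[Section~3.3]{astsad} use backward contraction in average to obtain synchronization for the inverse of the natural extension. Theorem~\ref{t:main} concerns forward orbits, and so needs a further step.
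\end{enumerate}

That step is Lemma~\ref{l:chords}, a double count in the manner of Crofton's formula. It turns into an exact identity an observation used in \cite{hom12}: if a circle homeomorphism nearly collapses Lebesgue measure to a point, then so does its inverse. The contribution of this paper is to combine that identity with two open conditions on preimages of arcs.

\section{Inverse branches}\label{s:ib}

Write $F^n(y,x)=(g^n(y),f^n_y(x))$, and put $h_y=f_y^{-1}$ and $h^n_y=(f^n_y)^{-1}$. An \emph{arc} is an interval $I\subset\T$ of length $0<|I|<1$. The preimage under $F$ of $\{y\}\times I$ consists of the arcs $\{u\}\times h_u(I)$ with $g(u)=y$. Let
\[
p_u(I)=\frac{|h_u(I)|}{|I|},\qquad q_u(I)=\frac{1-|h_u(I)|}{1-|I|},\qquad \Phi(I)=\sqrt{|I|(1-|I|)} .
\]
Thus $p_u(I)$ and $q_u(I)$ are the mean values of $|h_u'|$ over $I$ and over its complement. Directly from the definitions,
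\begin{align}
|h_u(I)|&=|I|+\big(p_u(I)-q_u(I)\big)\,|I|(1-|I|),\label{e:length}\\
\Phi(h_u(I))&=\sqrt{p_u(I)q_u(I)}\;\Phi(I).\label{e:phi}
\end{align}

\begin{Definition}
A skew product is \emph{admissible} if there are $\gamma>0$ and $\theta<1$ such that, for every $y\in\T$ and every arc $I$,
\begin{align}
\max_{g(u)=y}\ \big(p_u(I)-q_u(I)\big)&\ge\gamma,\tag{A}\\
\sum_{g(u)=y}\frac{\sqrt{p_u(I)q_u(I)}}{|g'(u)|}&\le\theta.\tag{B}
\end{align}
We let $\mathcal U$ be the set of skew products that have an admissible iterate.
\end{Definition}

Iterates are allowed only in order to include the case $b=2$.

\begin{Lemma}\label{l:open}
The set $\mathcal U$ is open in the $C^1$ topology.
\end{Lemma}

\begin{proof}
Since $F\mapsto F^N$ is continuous, it suffices to show that admissibility is open. Let $\tilde F\to F$ in $C^1$. The preimages $\tilde u$ of $y$ under $\tilde g$ can be paired with its preimages $u$ under $g$ so that $\tilde u\to u$, uniformly in $y$. Then $\tilde g'(\tilde u)\to g'(u)$ and $\tilde h'_{\tilde u}(x)\to h'_u(x)$, uniformly in $y$ and $x$. As $p$ and $q$ are mean values of $|h'|$, the left-hand sides of (A) and (B) converge uniformly in $y$ and $I$.
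\end{proof}

By change of variables, $F$ preserves Lebesgue measure exactly when
\begin{equation}\label{e:area}
\sum_{g(u)=y}\frac{|h_u'(x)|}{|g'(u)|}=1\qquad\text{for all }(y,x).
\end{equation}
For such maps there is only one condition to check.

\begin{Lemma}\label{l:AB}
If $F$ preserves Lebesgue measure, then \textup{(A)} implies \textup{(B)}.
\end{Lemma}

\begin{proof}
Fix $y$ and $I$, and write $w_u=1/|g'(u)|$. Averaging \eqref{e:area} over $I$ and over its complement gives $\sum w_up_u=\sum w_uq_u=1$. Hence
\[
\sum w_u\sqrt{p_uq_u}=1-\frac12\sum w_u\big(\sqrt{p_u}-\sqrt{q_u}\big)^2 .
\]
Let $M=\max_{u,x}|h_u'(x)|$, so that $p_u,q_u\le M$. For the preimage $u$ provided by (A) we have $\sqrt{p_u}-\sqrt{q_u}\ge\gamma/(2\sqrt M)$. So (B) holds with $\theta=1-\gamma^2/(8M\max|g'|)$.
\end{proof}

\begin{Lemma}\label{l:model}
For $b\ge3$ the map $F_{b,\varepsilon}$ is admissible. For small $\varepsilon$ the map $F_{2,\varepsilon}^2$ is admissible.
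\end{Lemma}

\begin{proof}
Here $h_u'(x)=1+2\pi\varepsilon\cos2\pi(x-u)$. The $b$ preimages $u$ of $y$ are equally spaced, so the cosines sum to zero and \eqref{e:area} holds. Thus $F_{b,\varepsilon}$ and its iterates preserve Lebesgue measure, and only (A) remains.

Let $I$ have midpoint $c$ and length $\ell$. Integration gives
\begin{equation}\label{e:pq}
p_u(I)-q_u(I)=\varepsilon s\cos2\pi(c-u),\qquad s=\frac{2\sin\pi\ell}{\ell(1-\ell)} .
\end{equation}
Since $\sin\pi\ell\ge2\min\{\ell,1-\ell\}$, we have $s\ge4$. If $b\ge3$, some preimage $u$ lies within $\frac16$ of $c$, and its cosine is at least $\frac12$. So (A) holds with $\gamma=2\varepsilon$.

If $b=2$, the inverse fiber maps $h^2_v=h_v\circ h_{2v}$ of the second iterate satisfy
\[
(h^2_v)'(x)=1+2\pi\varepsilon\big(\cos2\pi(x-v)+\cos2\pi(x-2v)\big)+O(\varepsilon^2),
\]
uniformly in $v$ and $x$. For the second iterate, \eqref{e:pq} is therefore replaced by
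\[
p_v(I)-q_v(I)=\varepsilon s\big(\cos2\pi(c-v)+\cos2\pi(c-2v)\big)+O(\varepsilon^2),
\]
uniformly in $v$ and $I$. As $v$ runs through the four solutions of $4v=y$, the bracket takes values of the form $\pm\alpha+\eta$ and $\pm\beta-\eta$, with $\alpha^2+\beta^2=1$. The largest is at least $\frac12(|\alpha|+|\beta|)\ge\frac12$. So (A) holds with $\gamma=\varepsilon$ when $\varepsilon$ is small.
\end{proof}

It remains to prove the two properties in Theorem~\ref{t:main} for $F\in\mathcal U$. The first uses only (A), and the second only (B).

\section{Robust transitivity}\label{s:rt}

\begin{Theorem}\label{t:mix}
Every $F\in\mathcal U$ is topologically mixing.
\end{Theorem}

\begin{proof}
If $F^N$ is topologically mixing, then so is $F$: apply the definition to $U$ and $F^{-r}(V)$ for $0\le r<N$. So we may assume that $F$ satisfies (A). Let $U$ and $V$ be nonempty and open.

Choose arcs $J,K$ with $J\times K\subset U$, and $m$ with $g^m(J)=\T$. Then $F^m(U)$ contains, in \emph{every} fiber, an arc of length at least $\delta=\min_u|f^m_u(K)|>0$.

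Choose an arc $\{y_0\}\times I_0\subset V$. By (A) and \eqref{e:length}, we can successively pick $y_{n+1}\in g^{-1}(y_n)$ so that the arcs $I_{n+1}=h_{y_{n+1}}(I_n)$ satisfy
\[
|I_{n+1}|\ge|I_n|+\gamma|I_n|(1-|I_n|).
\]
The lengths increase, and this inequality forces their limit to be $1$. For all large $n$ we thus have $|I_n|>1-\delta$, so that $\{y_n\}\times I_n$ meets $F^m(U)$. Since $F^n$ maps $\{y_n\}\times I_n$ into $V$, the set $F^{m+n}(U)$ meets $V$.
\end{proof}

\section{Synchronization}\label{s:sy}

All integrals in this section are over $\T$, with respect to Lebesgue measure.

\begin{Theorem}\label{t:mean}
For every $F\in\mathcal U$ there are $C>0$ and $0<\tau<1$ such that
\begin{equation}\label{e:mean}
\iiint d\big(f^n_y(x_1),f^n_y(x_2)\big)\,dx_1\,dx_2\,dy\le C\tau^n\qquad\text{for all }n\ge0.
\end{equation}
\end{Theorem}

We first prove an estimate for the inverse maps, and then reverse time.

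\begin{Lemma}\label{l:back}
If $F$ satisfies \textup{(B)}, then $\int\Phi(h^n_y(I))\,dy\le\theta^n\Phi(I)$ for every arc $I$ and every $n\ge0$.
\end{Lemma}

\begin{proof}
We have $h^{n+1}_u=h_u\circ h^n_{g(u)}$. Substitute $y=g(u)$, and apply \eqref{e:phi} and (B) to the arc $h^n_y(I)$:
\[
\int\Phi\big(h^{n+1}_u(I)\big)\,du=\int\sum_{g(u)=y}\frac{\Phi\big(h_u(h^n_y(I))\big)}{|g'(u)|}\,dy\le\theta\int\Phi\big(h^n_y(I)\big)\,dy .
\]
The claim follows by induction.
\end{proof}

Put $D=d\,(1-d)$, a function of pairs of points in $\T$. For $x_1\ne x_2$ we have $D(x_1,x_2)=\Phi(I)^2$, where $I$ is either arc with endpoints $x_1,x_2$.

\begin{Lemma}\label{l:chords}
Every circle homeomorphism $f$ satisfies
\[
\iint D\big(f(x_1),f(x_2)\big)\,dx_1\,dx_2=\iint D\big(f^{-1}(z_1),f^{-1}(z_2)\big)\,dz_1\,dz_2 .
\]
\end{Lemma}

\begin{proof}
Call two pairs of points \emph{linked} if the four points are distinct and the two chords cross. This relation is symmetric and is preserved by homeomorphisms. A pair is linked with $(a_1,a_2)$ when it has one point in each of the two open arcs between $a_1$ and $a_2$. Such pairs form a set of measure $2D(a_1,a_2)$.

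Now $(f(x_1),f(x_2))$ is linked with $(z_1,z_2)$ if and only if $(x_1,x_2)$ is linked with $(f^{-1}(z_1),f^{-1}(z_2))$. By Fubini's theorem, each side of the identity is half the measure of the set of all $(x_1,x_2,z_1,z_2)$ with this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
Suppose first that $F$ satisfies (B). Note that $d\le2D$ and $2\Phi^2\le\Phi\le\frac12$. Lemma~\ref{l:chords} applied to each $f^n_y$, followed by Lemma~\ref{l:back}, gives
\begin{align*}
\iiint d\big(f^n_y(x_1),f^n_y(x_2)\big)\,dx_1\,dx_2\,dy
&\le2\iiint D\big(h^n_y(z_1),h^n_y(z_2)\big)\,dz_1\,dz_2\,dy\\
&\le\iiint\Phi\big(h^n_y([z_1,z_2])\big)\,dy\,dz_1\,dz_2\ \le\ \theta^n .
\end{align*}
If instead $F^N$ satisfies (B), this proves \eqref{e:mean} along multiples of $N$, with $\tau=\theta^{1/N}$. The fewer than $N$ remaining iterates increase distances in fibers by a bounded factor.
\end{proof}

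\begin{proof}[Proof of Theorem~\ref{t:main}]
In view of Lemmas~\ref{l:open} and~\ref{l:model} and Theorem~\ref{t:mix}, only the second property is left. Take $\tau<\rho<1$. By \eqref{e:mean}, the function
\[
S(y,x_1,x_2)=\sum_{n\ge0}\rho^{-n}\,d\big(f^n_y(x_1),f^n_y(x_2)\big)
\]
is integrable, hence finite almost everywhere. By Fubini's theorem there is a point $x_0$ for which
\[
\Lambda=\{(y,x)\mid S(y,x,x_0)<\infty\}
\]
has full measure. If $(y,x_1),(y,x_2)\in\Lambda$, then $S(y,x_1,x_2)\le S(y,x_1,x_0)+S(y,x_2,x_0)<\infty$. So the terms of the series tend to zero, as required.
\end{proof}

\section{Attracting invariant graphs}\label{s:aig}

The proof of the main theorem is complete. We add that \eqref{e:mean} also yields, for our class, the invariant graph of \cite[Theorem~5.1]{hom12}. The argument is the classical one of iterating from ever earlier times; see \cite{let}, and \cite{matmel} for related results on synchronization and invariant graphs.

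Let $g$ be $C^2$. We use the standard fact that a $C^2$ expanding circle map has an invariant probability measure $\nu^+$ whose density is bounded and bounded away from zero \cite[Section~III.1]{man}. Let $\mathcal S$ be the solenoid of backward orbits $\by=(\ldots,y_{-1},y_0)$ of $g$. The induced homeomorphism of $\mathcal S$, again written $g$, preserves a probability measure $\nu$ under which each coordinate has law $\nu^+$. The natural extension of $F$ is the map $(\by,x)\mapsto(g(\by),f_{y_0}(x))$ on $\mathcal S\times\T$. Write $\lambda$ for Lebesgue measure on $\T$.

\begin{Theorem}\label{t:graph}
Let $F\in\mathcal U$, with $g$ of class $C^2$. There is a measurable map $\omega^+:\mathcal S\to\T$ such that, for $\nu\times\lambda$-almost all $(\by,x)$,
\[
f_{y_0}(\omega^+(\by))=\omega^+(g(\by))\qquad\text{and}\qquad \lim_{n\to\infty}d\big(f^n_{y_0}(x),\omega^+(g^n(\by))\big)=0 .
\]
\end{Theorem}

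\begin{proof}
Put $\omega_n(\by,x)=f^n_{y_{-n}}(x)$, and let $\mathbb E$ denote integration over $(\by,x,x')$ with respect to $\nu\times\lambda\times\lambda$. Since $y_{-n}$ has bounded density, \eqref{e:mean} gives
\begin{equation}\label{e:pull}
\mathbb E\,d\big(\omega_n(\by,x),\omega_n(\by,x')\big)=O(\tau^n).
\end{equation}
Now $\omega_{n+1}(\by,x)=\omega_n(\by,f_{y_{-n-1}}(x))$, and the measures $(f_y)_*\lambda$ have uniformly bounded densities. So \eqref{e:pull} remains true with $\omega_{n+1}(\by,x)$ in place of $\omega_n(\by,x)$. The triangle inequality then gives
\[
\mathbb E\,d\big(\omega_{n+1}(\by,x),\omega_n(\by,x)\big)=O(\tau^n).
\]
These bounds are summable, so $\omega_n$ converges almost everywhere. By \eqref{e:pull} the limit agrees almost everywhere with a measurable function $\omega^+$ of $\by$ alone, and $\mathbb E\,d(\omega_n(\by,x),\omega^+(\by))=O(\tau^n)$.

Invariance follows by letting $n\to\infty$ in $\omega_{n+1}(g(\by),x)=f_{y_0}(\omega_n(\by,x))$. Finally, $f^n_{y_0}(x)=\omega_n(g^n(\by),x)$ and $\nu$ is invariant, so
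\[
\mathbb E\,d\big(f^n_{y_0}(x),\omega^+(g^n(\by))\big)=O(\tau^n).
\]
This is again summable, and hence the integrand tends to zero almost everywhere.
\end{proof}

\end{document}
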